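\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Total Bando characters and mass linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every mass linear function on a Delzant polytope is fully mass linear. This settles in all dimensions a question left open by McDuff and Tolman, who proved it in dimension at most four. The proof treats all Chern forms together, as in Futaki's perturbation of the scalar curvature, and uses a localization formula. We also show that a projective toric manifold whose Futaki invariant vanishes on an open set of K\"ahler classes is a product of projective spaces.
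\end{abstract}

\maketitle

\section{Introduction}

Each Chern form of a compact K\"ahler manifold of dimension $m$ gives a character on the Lie algebra of holomorphic vector fields. The first of these is the Futaki invariant $f_1$, and the higher ones $f_2,\dots,f_m$ are due to Bando \cite{bando}. Futaki \cite{futaki06} assembled the Chern forms into the single determinant $\det(\omega\otimes I+\frac{\sqrt{-1}}{2\pi}t\Theta)$. He showed that the resulting perturbation of the scalar curvature is still a moment map. Its character is the total Bando character
$$F_t=f_1+tf_2+\cdots+t^{m-1}f_m .$$
We solve a problem related to this character that comes from the topology of symplectomorphism groups.

Let $M$ be a projective toric manifold with torus $T$ and moment polytope
\begin{equation}\label{polytope}
\Delta(\kappa)=\{\,p\in\ft^*\ |\ \langle\eta_i,p\rangle\le\kappa_i,\ \ i=1,\dots,N\,\}.
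\end{equation}
Here the $\eta_i$ are the primitive outward conormals. The support numbers $\kappa=(\kappa_i)$ range over the open cone $\cC\subset\R^N$ on which the normal fan is that of $M$. Let $B_k(\kappa)$ be the barycenter of the union of the $k$-dimensional faces, each face carrying its lattice measure. Thus $B_m$ is the center of mass and $B_0$ is the average of the vertices.

An element $H\in\ft$ is {\sl mass linear} if $\langle H,B_m(\kappa)\rangle$ is a linear function of $\kappa\in\cC$. It is {\sl fully mass linear} if
\begin{equation}\label{full}
\langle H,B_0(\kappa)\rangle=\langle H,B_1(\kappa)\rangle=\cdots=\langle H,B_m(\kappa)\rangle\qquad\text{for all }\kappa\in\cC .
\end{equation}
McDuff and Tolman \cite{MT1} introduced the first notion in their study of the map $\pi_1(T)\to\pi_1(\mathrm{Symp}(M,\omega))$, and proved that every element of its kernel is mass linear. The second notion comes from the work of Shelukhin \cite{shelukhin}, who obtained the conditions \eqref{full} for such elements from the higher Chern classes.

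Since $B_0(\kappa)$ is linear in $\kappa$, a fully mass linear function is mass linear. In \cite{MT2} the converse was proved for $m\le4$, with the help of a classification of all mass linear functions in these dimensions. Some of the equalities \eqref{full}, for extreme values of $k$, were obtained there for every $m$. Whether the two notions agree for $m\ge5$ was left open, and to our knowledge it has remained so.

Our main result is that {\sl every mass linear function is fully mass linear, in every dimension} (Theorem \ref{main}). Equivalently, $H$ is mass linear if and only if $F_t(H)=0$ for all $t$ and all K\"ahler classes. We prove more. Write $\langle H,B_m\rangle=\sum\gamma_i\kappa_i$, and let $u_i=\kappa_i-\langle\eta_i,p\rangle$ be the lattice distance to the $i$-th facet. Then
$$\sum_{i=1}^N\gamma_i\int_{\Delta(\kappa)}\varphi(u_i)\,dp=0$$
for every continuous function $\varphi$. Mass linearity itself is the case $\varphi(u)=u$.

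Proposition \ref{bandoformula} takes from \cite{futaki06} the symmetry between the endomorphism part and the form part of the determinant, which goes back to \cite{bando}. It turns $F_t$ into an equivariant integral. We keep $t$ as a variable and do not treat the Chern forms one at a time. For a mass linear function, $F_t$ is then controlled by the class $\sum\gamma_i/(1+tx_i)$, where the $x_i$ are the classes of the toric divisors. The new step is to find this class, with $s=-1/t$ as equivariant parameter, in a sum of localization formulas for $N$ different circle actions, and to show that all the other terms of the sum cancel.

Our second result is that {\sl a projective toric manifold whose Futaki invariant vanishes on a nonempty open set of K\"ahler classes is a product of projective spaces} (Theorem \ref{product}). In particular these products are the only projective toric manifolds with a constant scalar curvature metric in every K\"ahler class. Ono, Sano and Yotsutani \cite{OSYbott} proved the first statement for Bott manifolds, and Martinez-Garcia \cite{MG} proved the second for rational surfaces.

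The sections are arranged as follows. Section 2 expresses the total Bando character by barycenters. Section 3 contains the proof of the main theorem. In section 4 we draw consequences for lattice points and for Hamiltonian fibrations over the sphere. Section 5 deals with the unperturbed case $t=0$.

\section{The total Bando character of a toric manifold}

We write $T=\ft/\Z^m$. For $I\subset\{1,\dots,N\}$ let $\Delta_I$ be the intersection of the facets $\{u_i=0\}$, $i\in I$. Let $\Sigma$ be the set of those $I$ for which $\Delta_I\neq\emptyset$, including $I=\emptyset$. Since $M$ is smooth, the vectors $\eta_i$, $i\in I$, are part of a basis of $\Z^m$ whenever $I\in\Sigma$. We put
$$x_I=\prod_{i\in I}x_i,\qquad \partial_i=\frac{\partial}{\partial\kappa_i},\qquad\partial_I=\prod_{i\in I}\partial_i .$$

The following facts are standard, see \cite{fulton}, \cite{guillemin}. The cohomology ring is
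\begin{equation}\label{ring}
H^*(M;\R)=\R[x_1,\dots,x_N]\Big/\Big(x_I\ \ (I\notin\Sigma),\ \ \sum_i\langle\eta_i,p\rangle x_i\ \ (p\in\ft^*)\Big).
\end{equation}
The total Chern class is $\prod(1+x_i)$. The K\"ahler classes are $[\kappa]=\sum\kappa_ix_i$ with $\kappa\in\cC$. For $I\in\Sigma$ the class $x_I$ is dual to the submanifold $M_I$ lying over $\Delta_I$, whose normal bundle is a sum of line bundles with Chern classes $x_i$, $i\in I$.

For $\xi\in\ft$, the components of the zero set of $\xi$ on $M$ are the $M_J$ such that
\begin{equation}\label{fixed}
J\in\Sigma,\qquad \xi=\sum_{j\in J}\xi_j\eta_j\quad\text{with all }\xi_j\ne0 .
\end{equation}
The localization formula \cite{AB}, \cite{BV}, \cite{DH} therefore reads
\begin{equation}\label{loc}
\int_{\Delta(\kappa)}e^{\langle\xi,p\rangle}dp=\sum_J\exp\Big(\sum_{j\in J}\xi_j\kappa_j\Big)\int_M\frac{x_J\,e^{[\kappa]}}{\prod_{j\in J}(x_j+\xi_j)},
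\end{equation}
where $J$ runs over the sets satisfying \eqref{fixed}. For generic $\xi$ only the vertices occur. Differentiating in this case and using continuity in $\xi$, we get for all $I$ and $\xi$
\begin{equation}\label{faces}
\partial_I\int_{\Delta(\kappa)}e^{\langle\xi,p\rangle}dp=\int_{\Delta_I(\kappa)}e^{\langle\xi,p\rangle}.
\end{equation}
The right hand side is taken with the lattice measure and is zero if $I\notin\Sigma$.

Fix $H\in\ft$ and set
$$V(\kappa)=\int_{\Delta(\kappa)}dp=\int_Me^{[\kappa]},\qquad W(\kappa)=\int_{\Delta(\kappa)}\langle H,p\rangle\,dp .$$
These are homogeneous polynomials on $\cC$, of degrees $m$ and $m+1$, and we extend them to $\R^N$. For any polynomial $P$ we have $P(\partial)V=\int_MP(x)e^{[\kappa]}$. By \eqref{ring} and Poincar\'e duality, a class $a\in H^*(M;\R)$ is zero as soon as $\int_Ma\,e^{[\kappa]}=0$ for all $\kappa\in\cC$.

Let $e_k$ be the $k$-th elementary symmetric polynomial, and put $V_k=e_k(\partial)V$ and $W_k=e_k(\partial)W$. By \eqref{faces}, $V_k>0$ on $\cC$ and
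\begin{equation}\label{bary}
\langle H,B_{m-k}\rangle=W_k/V_k\qquad(0\le k\le m).
\end{equation}

Now let $\omega\in[\kappa]$ be a $T$-invariant K\"ahler form with moment map $\mu:M\to\Delta(\kappa)$ and Chern forms $c_k(\omega)$. Put $h=\langle H,\mu\rangle$. Its mean value is $\bar h=W/V$. By \cite[section 4]{futaki06}, the total Bando character of $H$ is, up to a nonzero constant factor,
$$F_t(H)=-\sum_{k=1}^mt^{k-1}\int_M(h-\bar h)\,c_k(\omega)\wedge\omega^{m-k},$$
and $F_0$ is the Futaki invariant. The next formula is in substance contained in \cite{futaki04} and \cite{shelukhin}. We include the argument to show where the symmetry of the determinant enters.

\begin{proposition}\label{bandoformula}
In the class $[\kappa]$ we have
$$F_t(H)=-\sum_{k=1}^m(m-k)!\;t^{k-1}\,V_k\,\langle H,B_{m-k}-B_m\rangle .$$
\end{proposition}

\begin{proof}
Write $\Omega=\frac{\sqrt{-1}}{2\pi}\Theta$, where $\Theta$ is the curvature of $\omega$. The $k$-th equivariant Chern form is $c_k(\Omega+\Lambda)$, where the endomorphism $\Lambda$ is a constant multiple of $(\nabla^i\nabla_jh)$. Its class is the sum of the equivariant duals of the $M_I$ with $|I|=k$. Hence
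$$\int_Mc_k(\Omega+\Lambda)\,e^{\omega+h}=\sum_{|I|=k}\int_{\Delta_I}e^{\langle H,p\rangle}.$$
The terms linear in $H$ give
\begin{equation}\label{linearterm}
\int_Mh\,c_k(\omega)\wedge\frac{\omega^{m-k}}{(m-k)!}+k\int_Mc_k(\Lambda,\Omega,\dots,\Omega)\wedge\frac{\omega^{m-k+1}}{(m-k+1)!}=W_k,
\end{equation}
where $c_k$ also denotes the polarized invariant polynomial. The second integral is a constant multiple of the coefficient of $t^{k-1}$ in
\begin{equation}\label{mixed}
\int_Mc_m(\omega\otimes\Lambda,\ \omega\otimes I+t\Omega,\ \dots,\ \omega\otimes I+t\Omega).
\end{equation}

In a unitary frame each argument in \eqref{mixed} has two endomorphism indices and two form indices. The integrand is obtained by skew-symmetrizing the product of the arguments in each of these four families of indices. It is therefore unchanged if, in all arguments, the endomorphism indices are exchanged with the form indices. This exchange fixes $\omega\otimes I$. It fixes $\Omega$ because the metric is K\"ahler. It turns $\omega\otimes\Lambda$ into a constant multiple of $\partial\bar\partial h\otimes I$. Thus the integrand is the product of $\partial\bar\partial h$ with a closed form, and \eqref{mixed} vanishes.

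Since $\int_Mc_k(\omega)\wedge\omega^{m-k}=(m-k)!\,V_k$, the formula follows from \eqref{linearterm} and \eqref{bary}.
\end{proof}

\section{Mass linear functions and higher Chern forms}

\begin{definition}
We say that $H$ is mass linear with coefficients $\gamma\in\R^N$ if $W=(\gamma\cdot\kappa)V$, where $\gamma\cdot\kappa=\sum\gamma_i\kappa_i$.
\end{definition}

Replacing $\kappa_i$ by $\kappa_i+\langle\eta_i,p\rangle$ translates the polytope by $p$. So the coefficients of a mass linear function satisfy $H=\sum\gamma_i\eta_i$.

For any $\gamma\in\R^N$ let $D=\sum\gamma_i\,\partial/\partial x_i$, acting on the polynomial ring $\R[x_1,\dots,x_N]$. In particular $Dx_I=\sum_{i\in I}\gamma_ix_{I\setminus i}$. The Leibniz rule gives, for every polynomial $P$,
\begin{equation}\label{leibniz}
P(\partial)\big((\gamma\cdot\kappa)V\big)=(\gamma\cdot\kappa)\,P(\partial)V+\int_M(DP)(x)\,e^{[\kappa]} .
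\end{equation}
The method of differentiating volume polynomials in the next lemma is that of \cite{MT1} and \cite{timorin}.

\begin{lemma}\label{derivation}
Let $H=\sum\gamma_i\eta_i$. Then $H$ is mass linear with coefficients $\gamma$ if and only if $Dx_I=0$ in $H^*(M;\R)$ for every $I\notin\Sigma$.
\end{lemma}

\begin{proof}
Put $G=W-(\gamma\cdot\kappa)V$. If $I\notin\Sigma$ then $\partial_IV=\partial_IW=0$ by \eqref{faces}, and \eqref{leibniz} gives
$$\partial_IG=-\int_M(Dx_I)\,e^{[\kappa]}.$$
So $G=0$ implies $Dx_I=0$.

Conversely, suppose that all these classes vanish. The polynomial $G$ is invariant under translations of the polytope, so it is annihilated by $\sum\langle\eta_i,p\rangle\partial_i$ for all $p$. Hence $P(\partial)G=0$ for every $P$ in the ideal of \eqref{ring}. This ideal contains all homogeneous polynomials of degree $m+1$, which is the degree of $G$. Therefore $G=0$.
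\end{proof}

\begin{theorem}\label{main}
Let $M$ be a projective toric manifold of any dimension, and let $H$ be mass linear with coefficients $\gamma$. Then the following hold.
\begin{enumerate}
\item[(a)] $\sum_i\gamma_ix_i^{\,j}=0$ in $H^{2j}(M;\R)$ for every $j\ge0$. Equivalently, $\sum_i\gamma_i/(1+tx_i)=0$ for all $t$.
\item[(b)] $\sum_i\gamma_i\int_{\Delta(\kappa)}\varphi(u_i)\,dp=0$ for all $\kappa\in\cC$ and all continuous $\varphi:\R\to\R$.
\item[(c)] $H$ is fully mass linear.
\end{enumerate}
\end{theorem}

We shall apply \eqref{loc} to each of the circle actions with Hamiltonian $u_i$. Their fixed components are indexed by linear relations among the conormals. The following lemma lets us compare the components for different $i$.

Let $\cR$ be the finite set of those $r\in\Z^N$ such that $\sum r_j\eta_j=0$ and such that, for some $i$,
\begin{equation}\label{admissible}
r_i=1\qquad\text{and}\qquad I(r)\setminus i\in\Sigma,\qquad\text{where }I(r)=\{j\ |\ r_j\ne0\}.
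\end{equation}

\begin{lemma}\label{relations}
Let $r\in\cR$ and $I=I(r)$. Then $I\notin\Sigma$, and $r_l=1$ for every $l\in I$ with $I\setminus l\in\Sigma$.
\end{lemma}

\begin{proof}
The $\eta_j$, $j\in I$, are linearly dependent, so $I\notin\Sigma$. Let $i$ be as in \eqref{admissible}, and let $l\in I$ satisfy $I\setminus l\in\Sigma$. The vectors $\eta_j$, $j\in I\setminus l$, are part of a basis of $\Z^m$. Therefore the coefficients $r_j/r_l$ in the expansion of $-\eta_l$ are integers. Taking $j=i$ when $l\neq i$, we get $r_l=\pm1$.

To fix the sign, take $\kappa\in\cC$ and note that $\sum r_ju_j=r\cdot\kappa$ identically on $\ft^*$. The face $\Delta_{I\setminus l}$ is nonempty and does not meet the $l$-th facet, so $u_l>0$ on it. Evaluating on this face gives $r\cdot\kappa=r_lu_l$. Thus $r_l$ has the sign of $r\cdot\kappa$. The same is true of $r_i=1$, and so $r_l=1$.
\end{proof}

\begin{proposition}\label{identity}
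For all $\gamma\in\R^N$, $\kappa\in\cC$ and real $s\ne0$,
\begin{align*}
\sum_i\gamma_i\int_{\Delta(\kappa)}e^{su_i}dp
&=\int_Me^{[\kappa]}\sum_i\frac{\gamma_ix_i}{x_i-s}\\
&\quad+\sum_{r\in\cR}s\,e^{s\,r\cdot\kappa}\int_M\frac{(Dx_{I(r)})\,e^{[\kappa]}}{\prod_{j\in I(r)}(x_j+sr_j)} .
\end{align*}
\end{proposition}

\begin{proof}
Fix $i$. Apply \eqref{loc} with $\xi=-s\eta_i$ and multiply by $e^{s\kappa_i}$, so that the left hand side becomes $\int e^{su_i}dp$.

If a set $J$ satisfying \eqref{fixed} contains $i$, then $J=\{i\}$ by linear independence. Its contribution is $\int_Me^{[\kappa]}x_i/(x_i-s)$.

If $i\notin J$, then $\eta_i+\sum_{j\in J}r_j\eta_j=0$ with $\xi_j=sr_j$. The $r_j$ are nonzero integers because the $\eta_j$, $j\in J$, are part of a lattice basis. Put $r_i=1$ and $r_j=0$ for $j\notin J\cup\{i\}$. This is a bijection between such sets $J$ and the $r\in\cR$ which satisfy \eqref{admissible} for the given $i$. With $I=I(r)$, the contribution of $J$ is
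$$e^{s\,r\cdot\kappa}\int_M\frac{x_{I\setminus i}\,e^{[\kappa]}}{\prod_{j\in I\setminus i}(x_j+sr_j)} .$$
Multiply the numerator and the denominator by the invertible class $x_i+sr_i=x_i+s$. Since $x_ix_{I\setminus i}=x_I=0$, the contribution equals
\begin{equation}\label{symmetric}
s\,e^{s\,r\cdot\kappa}\int_M\frac{x_{I\setminus i}\,e^{[\kappa]}}{\prod_{j\in I}(x_j+sr_j)} .
\end{equation}
In this form the only factor that depends on $i$ is $x_{I\setminus i}$.

Now multiply by $\gamma_i$, sum over $i$, and collect the terms with the same $r$. By Lemma \ref{relations}, the indices $i$ which occur for a given $r$ are exactly those $i\in I$ with $I\setminus i\in\Sigma$. For the other $i\in I$ we have $x_{I\setminus i}=0$. So the sum of \eqref{symmetric} may be extended over all $i\in I$, and the numerators add up to $(Dx_I)\,e^{[\kappa]}$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}.}\ \ By Lemmas \ref{derivation} and \ref{relations}, $Dx_{I(r)}=0$ for every $r\in\cR$. So Proposition \ref{identity} reduces to
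$$\sum_i\gamma_i\int_{\Delta(\kappa)}e^{su_i}dp=-\sum_{j=1}^ms^{-j}\int_Me^{[\kappa]}\sum_i\gamma_ix_i^{\,j}.$$
The left hand side is an entire function of $s$. The right hand side is a polynomial in $1/s$ without constant term. Hence both sides vanish identically.

The vanishing of the right hand side for all $\kappa\in\cC$ gives (a) for $j\ge1$. The vanishing of the left hand side at $s=0$ gives $\sum\gamma_i=0$, which is the case $j=0$. Its Taylor coefficients give (b) for polynomials $\varphi$, and the general case follows by uniform approximation.

By (a) we have in $H^*(M;\R)$
$$\sum_kt^kDe_k=D\prod_i(1+tx_i)=t\prod_i(1+tx_i)\cdot\sum_i\frac{\gamma_i}{1+tx_i}=0 .$$
So \eqref{leibniz} with $P=e_k$ gives $W_k=(\gamma\cdot\kappa)V_k$ for every $k$. By \eqref{bary}, all the numbers in \eqref{full} are equal to $\gamma\cdot\kappa$. This proves (c). \qed

\begin{corollary}\label{equivalence}
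For $H\in\ft$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is mass linear.
\item[(ii)] $H$ is fully mass linear.
\item[(iii)] $F_t(H)=0$ for all $t$ and all K\"ahler classes.
\item[(iv)] For some $t\ne0$, $F_t(H)=0$ on a nonempty open set of K\"ahler classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (i) implies (ii), Proposition \ref{bandoformula} shows that (ii) implies (iii), and (iii) contains (iv). Assume (iv). Then the polynomial
$$-V\,F_t(H)=\sum_{k=1}^m(m-k)!\;t^{k-1}\,(VW_k-WV_k)$$
in $\kappa$ is zero. Its $k$-th term is homogeneous of degree $2m+1-k$, so each term is zero. For $k=m$ this says that $W/V=\langle H,B_0\rangle$, which is linear in $\kappa$.
\end{proof}

\begin{remark}
{\rm Smoothness was used in Lemma \ref{relations}, and the theorem fails without it. On a triangle every $H$ is mass linear. But the triangle with vertices $(0,0)$, $(2,0)$, $(0,1)$, which is not Delzant, has $B_2=(\frac23,\frac13)$ and $B_1=(\frac34,\frac14)$.}
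\end{remark}

\section{Lattice points and Hamiltonian fibrations}

Part (a) of Theorem \ref{main} applies to all characteristic classes. Indeed a symmetric polynomial $P$ is a polynomial in the power sums, and $D\sum x_i^{\,j+1}=(j+1)\sum\gamma_ix_i^{\,j}$. Hence $DP=0$ in $H^*(M;\R)$, and \eqref{leibniz} gives
\begin{equation}\label{allclasses}
P(\partial)W=(\gamma\cdot\kappa)\,P(\partial)V\qquad\text{for every symmetric polynomial }P.
\end{equation}

\begin{corollary}
Let $H$ be mass linear and $\kappa\in\cC\cap\Z^N$. Then the average of $\langle H,p\rangle$ over the lattice points of $\Delta(\kappa)$ is equal to its average over $\Delta(\kappa)$.
\end{corollary}

\begin{proof}
By the Euler--Maclaurin formula of Khovanskii and Pukhlikov \cite{KP}, the number of lattice points is $\mathrm{Td}(\partial)V$ and the sum of $\langle H,p\rangle$ over them is $\mathrm{Td}(\partial)W$. Here $\mathrm{Td}(x)=\prod x_i/(1-e^{-x_i})$. Apply \eqref{allclasses} to the homogeneous parts of $\mathrm{Td}$.
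\end{proof}

The difference of these two averages is the obstruction to Chow semistability studied in \cite{futaki04} and \cite{ono}. So this obstruction vanishes on a mass linear function for every polarization.

Next let $H\in\Z^m$. The loop generated by $H$ is the clutching function of a Hamiltonian fibration $E_H\to S^2$ with fiber $M$. Its {\sl coupling class} is the unique extension of $[\kappa]$ whose $(m+1)$-th power is zero.

\begin{corollary}\label{fibration}
If $H\in\Z^m$ is mass linear, there is an isomorphism
$$H^*(E_H;\R)\cong H^*(M;\R)\otimes H^*(S^2;\R)$$
of $H^*(S^2;\R)$-algebras which takes the coupling class to $[\kappa]\otimes1$ and the $k$-th Chern class of the vertical tangent bundle to $c_k(M)\otimes1$ for every $k$.
\end{corollary}

\begin{proof}
The total space $E_H$ is a toric manifold. For a suitable generator $y$ of $H^2(S^2;\Z)$, its cohomology is generated by $y$ and classes $X_1,\dots,X_N$ extending the $x_i$, with the relations
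$$y^2=0,\qquad X_I=0\ \ (I\notin\Sigma),\qquad\sum_i\langle\eta_i,p\rangle X_i=\langle H,p\rangle\,y .$$
The vertical Chern class is $\prod(1+X_i)$.

Send $y$ to $y$ and $X_i$ to $x_i+\gamma_iy$. Then any polynomial $P(X)$ goes to $P(x)+y\,(DP)(x)$. The relations are respected by Lemma \ref{derivation} and because $H=\sum\gamma_i\eta_i$. The map is onto, and it is an isomorphism since both sides have the same dimension. The preimage of $[\kappa]\otimes 1$ has the defining properties of the coupling class. Finally $De_k=0$ by Theorem \ref{main}, so $e_k(X)$ goes to $e_k(x)$.
\end{proof}

Thus no fiber integral of a polynomial in the coupling class and the vertical Chern classes can detect a mass linear loop. We make no claim on whether such a loop has finite order in $\pi_1(\mathrm{Symp}(M,\omega))$.

\section{K\"ahler classes with vanishing Futaki invariant}

Condition (iv) of Corollary \ref{equivalence} excludes $t=0$, and we now turn to this case. Put $\delta=\sum\partial_i$ and $\one=(1,\dots,1)\in\R^N$, so that $[\one]=c_1(M)$. By Proposition \ref{bandoformula},
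\begin{equation}\label{futaki}
F_0(H)=-(m-1)!\;V\,\delta(W/V).
\end{equation}
Hence $F_0(H)$ vanishes on an open set of K\"ahler classes if and only if the rational function $W/V$ is invariant under $\kappa\mapsto\kappa+s\one$. The relation between this condition and mass linearity was studied for some families of polytopes by Vi\~na \cite{vina}.

\begin{proposition}\label{unperturbed}
Suppose that $c_1(M)^m\ne0$, and that $F_0(H)=0$ on a nonempty open set of K\"ahler classes. Then $H$ is mass linear, and so $F_t(H)=0$ for all $t$ and all K\"ahler classes.
\end{proposition}

\begin{proof}
We have $W(\kappa+s\one)=(W/V)(\kappa)\,V(\kappa+s\one)$. The coefficient of $s^m$ in $V(\kappa+s\one)$ is the nonzero constant $c_1(M)^m/m!$. The coefficient of $s^m$ in $W(\kappa+s\one)$ is linear in $\kappa$. Hence $W/V$ is linear, and Corollary \ref{equivalence} applies.
\end{proof}

This covers all toric Fano manifolds. A single K\"ahler class would not suffice, since Ono, Sano and Yotsutani \cite{OSY} found a toric Fano manifold whose anticanonical class has vanishing Futaki invariant and nonvanishing higher obstructions. We do not know whether the hypothesis $c_1(M)^m\neq0$ can be removed for a single $H$. When the Futaki invariant vanishes on all of $\ft$, it holds automatically.

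\begin{theorem}\label{product}
For a projective toric manifold $M$ the following are equivalent.
\begin{enumerate}
\item[(i)] The Futaki invariant vanishes on $\ft$ for a nonempty open set of K\"ahler classes.
\item[(ii)] Every K\"ahler class contains a metric of constant scalar curvature.
\item[(iii)] $M$ is a product of projective spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Products of Fubini--Study metrics show that (iii) implies (ii), and (ii) implies (i). Assume (i). Let
$$b_i=\frac1V\int_{\Delta(\kappa)}u_i\,dp=\kappa_i-\langle\eta_i,B_m\rangle,\qquad a_i=1-\partial_ib_i .$$
These are rational functions of $\kappa$. By \eqref{futaki} we have $\delta B_m=0$, and hence
\begin{equation}\label{shift}
\delta b_i=1,\qquad\delta a_i=0 .
\end{equation}
Since $u_i$ vanishes on the $i$-th facet and $\partial_iu_i=1$, \eqref{faces} gives $\partial_i(b_iV)=V$. This can be written as
\begin{equation}\label{logder}
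\frac{\partial_iV}{V}=\frac{a_i}{b_i}.
\end{equation}
In particular $a_i>0$ on $\cC$.

We first show that $c_1(M)^m\ne0$. Write
$$V(\kappa+s\one)=C(\kappa)s^d+(\text{terms of lower degree in }s),$$
where $C$ is a nonzero homogeneous polynomial of degree $m-d$. Fix $\kappa\in\cC$ with $C(\kappa)\ne0$. By \eqref{shift} and \eqref{logder},
$$\frac{\partial_iV(\kappa+s\one)}{V(\kappa+s\one)}=\frac{a_i(\kappa)}{b_i(\kappa)+s}.$$
Letting $s\to\infty$ we obtain $\partial_iC(\kappa)=0$ for all $i$. So $C$ is constant, $d=m$, and $c_1(M)^m=m!\,C\ne0$.

By Proposition \ref{unperturbed} every $H\in\ft$ is now mass linear. McDuff and Tolman \cite{MT1} showed that this forces $\Delta$ to be a product of simplices. Here is a short proof in our setting.

The $b_i$ are linear forms and the $a_i$ are positive constants. Differentiating \eqref{logder} gives
\begin{equation}\label{cross}
a_i\,\frac{\partial_lb_i}{b_i^2}=a_l\,\frac{\partial_ib_l}{b_l^2}.
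\end{equation}
Partition $\{1,\dots,N\}$ into blocks $A$ by the relation $b_i=b_l$, and write $b_A$ for the common value. Distinct forms $b_A$ are not proportional, because $\delta b_A=1$. So \eqref{cross} shows that $b_A$ involves only the $\kappa_l$ with $l\in A$. For $i,l\in A$, \eqref{cross} reads $a_i(1-a_l)=a_l(1-a_i)$, that is, $a_i=a_l$. Together with $\delta b_A=1$ this gives
$$b_A=\frac1{|A|}\sum_{l\in A}\kappa_l,\qquad a_l=1-\frac1{|A|}\quad(l\in A).$$
Thus $|A|\ge2$, and integrating \eqref{logder} yields
$$V=\mathrm{const}\cdot\prod_A\Big(\sum_{l\in A}\kappa_l\Big)^{|A|-1}.$$
By \eqref{faces}, $I\in\Sigma$ if and only if $\partial_IV\ne0$. This holds if and only if $I$ contains no block. Moreover $b_A$ is invariant under translations of the polytope, so $\sum_{l\in A}\eta_l=0$. Omitting one conormal from each block leaves the conormals of a vertex, which form a basis of $\Z^m$. Hence the fan of $M$ is that of $\prod_A\PP^{|A|-1}$.
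\end{proof}

By \eqref{futaki} the K\"ahler classes with vanishing Futaki invariant are cut out by polynomial equations. So on every other projective toric manifold, the classes that contain a constant scalar curvature metric lie in a proper algebraic subset of $H^2(M;\R)$.

\end{document}
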